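\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hg}{\mathrm{Hg}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\w}{\textstyle\bigwedge}

\title[Kuga--Satake tori and compact K\"ahler manifolds]{Kuga--Satake tori and the Hodge structure of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a very general Hodge structure of $K3$ type whose quadratic form has signature $(a,b)$ with $a\geq 4$. We show that a compact K\"ahler manifold in whose cohomology $V$ appears has dimension at least $2^{\lfloor (a+b-3)/2\rfloor}$. If equality holds, the manifold is bimeromorphic to a finite quotient of a Kuga--Satake torus. We also show that Grothendieck's prediction on effective Tate twists of Hodge structures is false for compact K\"ahler manifolds.
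\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the non-polarizable Hodge structures that occur in K\"ahler geometry. We ask in how small a dimension, and in how small a degree, such a Hodge structure can be realized. We say that a rational Hodge structure \emph{appears} in the cohomology of a compact K\"ahler manifold $X$ if it is a subquotient of a finite direct sum of Hodge structures of the form $H^i(X^m,\Q)(c)$.

Let $V$ be a Hodge structure of $K3$ type of dimension $n$, with a Beauville--Bogomolov form of signature $(a,b)$, and assume that its Mumford--Tate group is $SO(V)$. The Kuga--Satake construction \cite{KS67,Del72} produces a complex torus in whose cohomology $V$ appears. Charles \cite[Section 4]{Cha21} proved that this torus is universal among complex tori: any other one has a simple factor of the Kuga--Satake torus as a subquotient up to isogeny, and so has dimension at least $2^{\lfloor (n-3)/2\rfloor}$. For the polarized case, see \cite{vGV16}.

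These results are proved by studying the action of the Mumford--Tate group on $H^1$, which says nothing about a general K\"ahler manifold. In two signatures the bound is indeed false beyond tori. If $a=2$, the Kuga--Satake torus is projective, and $V$ appears in the cohomology of its surface sections. If $(a,b)=(3,19)$, then $V$ may come from a $K3$ surface. Our first result shows that such exceptions only exist for $a\leq 3$, that is, in the polarized signature and in that of hyperk\"ahler manifolds (see Theorem \ref{theorem:main}).

\begin{theorem}\label{intro:main}
Assume that $n\geq 5$ and $a\geq 3$. Let $X$ be a compact K\"ahler manifold in whose cohomology $V$, or just $\w^2V$, appears.
\begin{enumerate}[(i)]
\item A simple factor of $(\w^{a-2}V)(-1)$ is a subquotient of $H^2(X,\Q)$.
\item If $a\geq 4$, then $\dim X\geq 2^{\lfloor (n-3)/2\rfloor}$.
\item If $a\geq 4$ and equality holds, then $X$ is bimeromorphic to the quotient by a finite group of a torus isogenous to a simple factor of the Kuga--Satake torus of $V$.
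\end{enumerate}
\end{theorem}

There is no hypothesis on the geometry of $X$. The bound is attained when the quadratic form is split over $\Q$, hence for every $n\geq 7$. For $a=3$, statement (i) says that $V(-1)$ is already a subquotient of $H^2(X,\Q)$.

The conjectural classification of K\"ahler manifolds of algebraic dimension zero, see \cite{Cam26}, suggests that for $a\geq 4$ the manifold $X$ is geometrically related to the Kuga--Satake torus whatever its dimension. We use no such conjecture, and we obtain this relation only in the case of equality. We prove nothing about the algebraicity of the Kuga--Satake correspondence for projective $K3$ surfaces.

\bigskip

Our second result is about degrees. Grothendieck \cite{Gro69} observed that the generalized Hodge conjecture has a consequence that does not mention cycles. If $H$ is a sub-Hodge structure of $H^i(Y,\Q)$ with $Y$ smooth and projective, and if $H(c)$ is effective, then $H(c)$ should lie in the cohomology of degree $i-2c$ of some smooth projective variety. Abdulali proved this for Hodge structures of CM type \cite{Abd05}. He also showed that when $Y$ is an abelian variety, the second variety cannot always be chosen abelian \cite{Abd02}. Voisin's counterexample to the Hodge conjecture for K\"ahler manifolds \cite{Voi02} does not affect the K\"ahler version of this prediction, which is trivial for Hodge classes. We show that this version fails, by an arbitrarily large margin (see Theorem \ref{theorem:twist}).

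\begin{theorem}\label{intro:twist}
For every $j\geq 3$, there exists a simple Hodge structure $V$ of type $\{(2,0),(1,1),(0,2)\}$ with the following properties. The twist $V(2-j)$ lies in the cohomology of degree $2j-2$ of a complex torus. No Tate twist of $V$ is a subquotient of $H^i(X,\Q)$ with $X$ compact K\"ahler and $i<j$.
\end{theorem}

Both proofs start from the theorem of Demailly and P\u{a}un \cite{DP04}. As in their study of deformations, it shows that symmetries which fix all Hodge classes and preserve the Hodge decomposition also preserve the K\"ahler cone, provided they form a connected group. Several other ideas are borrowed. Voisin \cite{Voi08} used the Hodge--Riemann relations to constrain Hodge structures on cohomology algebras. Our relations between powers of $2$-forms are of the kind found by Verbitsky and Bogomolov \cite{Ver96,Bog96}. Soldatenkov and Verbitsky \cite{SV15} used families of $2$-forms whose Pfaffian is a power of a quadratic form to bound from below the dimension of tori in hyperk\"ahler manifolds. Proposition \ref{proposition:growth} is an analogue of an inequality of Dinh on dynamical degrees \cite{Din05}.

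Section 2 describes the action of the Hodge group on the K\"ahler cone. Theorem \ref{intro:main} is proved in Section 3 and Theorem \ref{intro:twist} in Section 4.

\section{Notation and preliminary results}

\subsection{Hodge groups}

\subsubsection{}
Manifolds are connected, and Hodge structures are finite direct sums of pure rational Hodge structures. If $H$ is a Hodge structure, we let $h:U(1)\to GL(H_\R)$ act by $z^{p-q}$ on $H^{p,q}$. The \emph{Hodge group} $\Hg(H)$ is the smallest algebraic subgroup of $GL(H)$ defined over $\Q$ whose real points contain the image of $h$. It is connected and unchanged by Tate twists, and in weight zero it is the Mumford--Tate group. It need not be reductive. If $H'$ is a subquotient of a sum of Tate twists of tensor powers of $H$, there is a surjection $\Hg(H)\to\Hg(H')$ compatible with $h$.

If $X$ is a compact K\"ahler manifold, we write $\Hg(X)$ for the Hodge group of $H^*(X,\Q)$. It fixes all Hodge tensors. Hence it acts by automorphisms of graded algebras, and it preserves the linear form $\int_Z$ for every irreducible analytic subset $Z$ of $X$.

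\subsubsection{}\label{subsubsection:s}
Let $S$ be a $\Q$-simple adjoint group, endowed with a morphism $h:U(1)\to S_\R$. We say that $H$ \emph{carries} $S$ if there is a surjection $\Hg(H)\to S$ compatible with $h$. We say that $X$ carries $S$ if $H^*(X,\Q)$ does.

Assume that $X$ carries $S$. By \cite{Mos56}, the image of $h$ lies in a Levi subgroup $R$ of $\Hg(X)_\R$. Write
$$\Lie R=\fs\oplus\mathfrak r',$$
where $\mathfrak r'$ is the kernel of the map to $\Lie S_\R$ and $\fs$ is the complementary ideal. We identify $\fs$ with $\Lie S_\R$. It acts faithfully by derivations on $H^*(X,\R)$.

Let $\delta\in\Lie R$ be the generator of $h$, which acts by $i(p-q)$ on $H^{p,q}$, and write $\delta=\delta_\fs+\delta'$ according to the decomposition above. The operator $\delta'$ is semisimple and commutes with $\fs$. We denote by $\fl$ the centralizer of $\delta_\fs$ in $\fs$. It preserves the Hodge decomposition. Finally, we set
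$$M=\fs\cdot H^2(X,\R).$$

\begin{lemma}\label{lemma:restriction}
Let $f:Y\to X$ be a holomorphic map from a compact K\"ahler manifold. If $f^*M\neq 0$, then $H^2(Y,\Q)$ carries $S$, and so does $Y$.
\end{lemma}

\begin{proof}
Let $I=f^*H^2(X,\Q)$, and let $G'$ be the kernel of $\Hg(X)\to\Hg(I)$. The image of $G'$ in $S$ is normal, so it is either trivial or equal to $S$. In the first case $I$ carries $S$, and we are done since $I\subset H^2(Y,\Q)$.

In the second case, the image of $\Lie G'_\R$ in the reductive quotient $\fs\oplus\mathfrak r'$ is an ideal that surjects onto $\fs$, so it contains $\fs$. The image of $\fs$ in $\Lie\Hg(I)_\R$ then lies in the image of the Lie algebra of the unipotent radical. Being semisimple and nilpotent, it is zero, so that $f^*M=0$.
\end{proof}

\subsection{The K\"ahler cone}

\subsubsection{}
We keep the notation of \ref{subsubsection:s} and let $d=\dim X$. Let $\mathcal P$ be the set of classes $\alpha\in H^{1,1}(X,\R)$ such that $\int_Z\alpha^{\dim Z}>0$ for every irreducible analytic subset $Z$ of $X$. By \cite[Theorem 0.1]{DP04}, the K\"ahler cone is a connected component of $\mathcal P$.

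\begin{lemma}\label{lemma:cone}
For $x\in\fl$, the operator $e^x$ preserves the K\"ahler cone and the nef cone. A compact connected subgroup of $GL(H^*(X,\R))$ whose Lie algebra lies in $\fl$ fixes a K\"ahler class.
\end{lemma}

\begin{proof}
The operators $e^{tx}$, $t\in\R$, preserve $\mathcal P$, hence each of its connected components. The second statement follows by averaging.
\end{proof}

\subsubsection{}
Let $x\in\fs$ and $\omega\in H^2(X,\R)$, and let $Z$ be an irreducible analytic subset of dimension $m\geq 1$. Expanding the equality $\int_Z x^2(\omega^m)=0$ gives
\begin{equation}\label{equation:second}
\int_Z(x^2\omega)\,\omega^{m-1}=-(m-1)\int_Z(x\omega)^2\,\omega^{m-2}.
\end{equation}
Assume that $\omega$ is a K\"ahler class. If $x$ is a sum of elements of types $(1,-1)$ and $(-1,1)$, then $x\omega$ is the real part of a holomorphic $2$-form, so that \eqref{equation:second} is nonpositive. If $x\in\fl$ and $Z=X$, then $x\omega$ is a primitive class of type $(1,1)$, so that \eqref{equation:second} is nonnegative. In both cases, for $Z=X$, it vanishes only if $x\omega=0$.

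\subsubsection{}\label{subsubsection:norm}
Given a K\"ahler form and a class $\alpha\in H^i(X,\R)$, let $\|\alpha\|_\omega$ be the minimum of the $L^2$-norms of the representatives of $\alpha$. By Weil's formula for the star operator,
$$\|\alpha\|_\omega^2=\psi_\omega(\alpha,C\alpha),$$
where $C=h(\sqrt{-1})$ and $\psi_\omega$ is a bilinear form defined in terms of the cup product, $\int_X$ and the K\"ahler class $\omega$ alone. In particular, the norm depends only on the class $\omega$, and
\begin{equation}\label{equation:norm}
\|e^x\alpha\|_{e^x\omega}=\|\alpha\|_\omega\qquad\text{for all }x\in\fl.
\end{equation}

\section{Universality of the Kuga--Satake torus among K\"ahler manifolds}

\subsection{Statement of the theorem}

We use the terminology of \cite[Section 4]{Cha21}. Thus $V$ has type $\{(1,-1),(0,0),(-1,1)\}$, and $V^{1,-1}$ is spanned by one vector $e$. Let $\Pi\subset V_\R$ be the plane spanned by the real and imaginary parts of $e$. A Beauville--Bogomolov form is a nondegenerate symmetric form $q:V\otimes V\to\Q$ that is a morphism of Hodge structures and is positive definite on $\Pi$.

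The Kuga--Satake Hodge structure is the even Clifford algebra $C^+(V)$, on which $\so(V)$ acts by left multiplication, with the Hodge structure of weight one induced by $h$. Over $\C$, its irreducible constituents are the spin representation if $n$ is odd, and the two half-spin representations if $n$ is even. We call all of these \emph{spinor representations}. They have dimension $2^{\lfloor (n-1)/2\rfloor}$.

\begin{theorem}\label{theorem:main}
Let $V$ be a Hodge structure of $K3$ type of dimension $n\geq 5$, with a Beauville--Bogomolov form of signature $(a,b)$, $a\geq 3$, and Mumford--Tate group $SO(V)$. Let $S$ be the adjoint group of $SO(V)$, and let $X$ be a compact K\"ahler manifold that carries $S$.
\begin{enumerate}[(i)]
\item A simple factor of $(\w^{a-2}V)(-1)$ is a subquotient of $H^2(X,\Q)$.
\item If $a\geq 4$, then $\dim X\geq 2^{\lfloor (n-3)/2\rfloor}$.
\item If $a\geq 4$ and equality holds, then $X$ is bimeromorphic to $A/\Gamma$, where $\Gamma$ is a finite group and $A$ is a complex torus such that $H^1(A,\Q)$ is a simple factor of the Kuga--Satake Hodge structure.
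\end{enumerate}
\end{theorem}

The Hodge group of $\w^2V$ is $S$, so this implies Theorem \ref{intro:main}. If $q$ is split over $\Q$, the spinor representations are defined over $\Q$. They give tori of dimension $2^{\lfloor (n-3)/2\rfloor}$ in whose cohomology $\w^2V$ appears.

We set $k=a-2$ and choose an orthogonal decomposition
$$V_\R=\Pi\oplus P\oplus N,$$
with $P$ positive definite and $N$ negative definite. Let $w_1,\ldots,w_k$ and $z_1,\ldots,z_b$ be orthonormal bases of $P$ and $N$. Let $[\Pi]$, $[P]=w_1\wedge\dots\wedge w_k$ and $[N]=z_1\wedge\dots\wedge z_b$ be the volume elements in $\w^*V_\R$. We identify $\fs=\so(V_\R)$ with $\w^2V_\R$ by $(x\wedge y)(z)=q(y,z)x-q(x,z)y$. Then $\delta_\fs$ spans $\so(\Pi)$, and $\fl=\so(\Pi)\oplus\so(P\oplus N)$.

\subsection{The second cohomology group}\label{subsection:H2}

\subsubsection{}\label{subsubsection:weights}
Choose a Cartan subalgebra and positive roots of $\fs_\C$ so that $e$ is the highest weight vector of $V_\C$. On the irreducible representation of highest weight $(\lambda_1,\lambda_2,\ldots)$, the extreme eigenvalues of $\delta_\fs/2i$ are $\pm\lambda_1$.

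The eigenvalues of $\delta/2i$ on $H^2(X,\C)$ lie in $[-1,1]$. Decomposing this space under $\delta'$, we see that all its irreducible constituents satisfy $\lambda_1\leq 1$, and that $\delta'$ vanishes on those with $\lambda_1=1$. The constituents with $\lambda_1=1/2$ are spinor representations, and have no $\so(\Pi)$-invariant vector. The other ones are summands of $\w^*V_\C$. It also follows that for $0<j<n$, every $\fs$-equivariant map
$$(\w^jV_\R)(-1)\longrightarrow H^2(X,\R)$$
respects Hodge types.

By Lemma \ref{lemma:cone}, there is a K\"ahler class $\omega$ killed by
$$\fk=\so(\Pi)\oplus\so(P)\oplus\so(N).$$
By the above, $\omega$ is a sum of images of $\fk$-invariant elements of $\w^*V_\R$ under $\fs$-equivariant maps. These invariants are spanned by the products of $[\Pi]$, $[P]$ and $[N]$. The star operator of $\w^*V_\R$ is equivariant and exchanges complementary products up to sign. Thus we may write
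$$\omega=\omega_0+\omega_\Pi+\omega_P+\omega_N,$$
where $\fs\,\omega_0=0$ and the other three terms are the images of $[\Pi]$, $[P]$, $[N]$ under equivariant maps from $\w^2V_\R$, $\w^kV_\R$, $\w^bV_\R$. If $b=0$, then $[N]=1$ and $[\Pi]=\pm *[P]$, so we may and do take $\omega_\Pi=\omega_N=0$. We denote by
$$\gamma_P:\w^kV_\R\longrightarrow M$$
the map that sends $[P]$ to $\omega_P$.

\begin{proposition}\label{proposition:nonzero}
The class $\omega_P$ is nonzero.
\end{proposition}

\begin{proof}
Let $c_\Pi$, $c_P$, $c_N$ be the integrals of $\omega_\Pi$, $\omega_P$, $\omega_N$ against $\omega^{d-1}$. Choose unit vectors $v\in\Pi$, $w\in P$ and, if $b>0$, $z\in N$. Set $\xi=v\wedge w$, $\eta=v\wedge z$ and $\zeta=w\wedge z$. The first generates rotations and the other two generate hyperbolic rotations, so that
\begin{equation}\label{equation:squares}
\xi^2\omega=-(\omega_\Pi+\omega_P),\qquad \eta^2\omega=\omega_\Pi+\omega_N,\qquad \zeta^2\omega=\omega_P+\omega_N.
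\end{equation}
The elements $\xi$ and $\eta$ are sums of elements of types $(1,-1)$ and $(-1,1)$, and $\zeta$ lies in $\fl$. By \eqref{equation:second},
$$c_\Pi+c_P\geq 0,\qquad c_\Pi+c_N\leq 0,\qquad c_P+c_N\geq 0.$$

Assume that $c_P=0$. Then all three inequalities are equalities. If $b=0$, only the first is present, and it is an equality because $c_\Pi=0$. Hence all the elements $\xi,\eta,\zeta$ kill $\omega$. Together with $\fk$ they span $\fs$, so $\fs$ kills $\omega$ and preserves the forms $\psi_\omega$ of \ref{subsubsection:norm}. Since $C\xi C^{-1}=-\xi$, the operator $\xi$ is then self-adjoint for $\|\cdot\|_\omega$. It also generates a compact group, so it acts by zero on $H^*(X,\R)$. This contradicts the faithfulness of the action of $\fs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}(i)]
Let $H$ be the semisimplification of the Hodge structure $H^2(X,\Q)$. It is a representation of the reductive quotient of $\Hg(X)$, whose Lie algebra has $\so(V)$ as a direct factor. Moreover, $H_\R$ is isomorphic to $H^2(X,\R)$ as a representation of $R$. Since $\gamma_P\neq0$, there is a nonzero $\so(V)$-equivariant map $(\w^kV)(-1)\to H$ over $\R$, hence also over $\Q$. It is a morphism of Hodge structures by \ref{subsubsection:weights}.
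\end{proof}

\begin{proposition}\label{proposition:nef}
The class $\theta_0=\omega_\Pi+\omega_P$ is nef.
\end{proposition}

\begin{proof}
For $t\geq 0$, let $\omega(t)=\omega+t\theta_0$. With $\xi$ as above, we have $\xi^2\omega(t)=-(1+t)\theta_0$. Let $Z$ be an irreducible analytic subset of dimension $m\geq1$. As long as $\omega(t)$ is K\"ahler, \eqref{equation:second} gives $\int_Z\theta_0\,\omega(t)^{m-1}\geq 0$, so that $\int_Z\omega(t)^m$ is nondecreasing. If $\omega(t)$ is K\"ahler for $0\leq t<t_0$, it follows that $\omega(t_0)$ lies in $\mathcal P$, in the same component as $\omega$, and is therefore K\"ahler. As the K\"ahler cone is open, $\omega(t)$ is K\"ahler for all $t\geq 0$.
\end{proof}

\subsection{Manifolds of minimal dimension}

We say that $X$ is \emph{minimal} if no compact K\"ahler manifold of smaller dimension carries $S$. By Lemma \ref{lemma:restriction}, we then have $f^*M=0$ for every holomorphic map $f:Y\to X$ with $Y$ compact K\"ahler and $\dim Y<d$. Note that $d\geq 2$ by (i).

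\begin{proposition}\label{proposition:no-functions}
If $X$ is minimal, every meromorphic function on $X$ is constant.
\end{proposition}

\begin{proof}
A blow-up of $X$ along a smooth center is again minimal, so it is enough to exclude a nonconstant holomorphic map $f:X\to\mathbb P^1$.

Let $W=\Pi\oplus\R w_1$, and define $\iota:W\to M$ by $\iota(y)=\gamma_P(y\wedge w_2\wedge\dots\wedge w_k)$. This map is $\so(W)$-equivariant and sends $w_1$ to $\omega_P$, so it is injective. By minimality, the holomorphic $2$-form $\iota(e)$ vanishes on the smooth fibers of $f$. It is thus locally divisible by $df$ on a dense open set, and $\iota(e)^2=0$.

The element $e^2$ generates the traceless part of $\mathrm{Sym}^2W_\C$ under $\so(W_\C)$. Therefore $\omega_P^2=\iota(v)^2$ for any unit vector $v\in\Pi$. Since $\iota(v)$ is the real part of a nonzero holomorphic $2$-form, we obtain $\int_X\omega_P^2\,\omega^{d-2}>0$.

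By the Hodge index theorem, the form $\int_X\alpha\beta\,\omega^{d-2}$ is negative definite on the orthogonal of $\omega_P$ in $H^{1,1}(X,\R)$. But the class of a smooth fiber of $f$ is nonzero, has square zero, and is orthogonal to $\omega_P$ by minimality.
\end{proof}

\subsection{The lower bound}\label{subsection:bound}

From now on $a\geq 4$, that is, $k\geq 2$. To prove (ii), we may assume that $X$ is minimal.

\subsubsection{}
We define an integer $j$ and a nonzero equivariant map $\gamma:\w^jV_\R\to M$ as follows.
\begin{enumerate}[(A)]
\item If $k\leq b+1$, then $j=k$ and $\gamma=\gamma_P$.
\item If $k\geq b+2$, then $j=b+2$ and $\gamma=\pm\gamma_P\circ *$, with the sign chosen so that $\gamma([N]\wedge[\Pi])=\omega_P$.
\end{enumerate}
We have $2\leq j\leq n/2$, and $j<n/2$ in case (A).

Let $u\in\w^jV_\C$ be a nonzero decomposable vector. Its \emph{corank} is the dimension of the kernel of $q$ on the corresponding $j$-plane. By Witt's theorem, the $j$-planes of a given corank $i<n/2$ form one orbit under $O(V_\C)$. They also form one orbit under $SO(V_\C)$, since each of them is stable under a reflection. Hence
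$$\nu_i=\max\{\nu\geq 0\ |\ \gamma(u)^\nu\neq 0\}$$
depends only on the corank $i$ of $u$. We set $r=\nu_{j-1}$.

The map $\gamma$ is injective, unless $j=n/2$ and its complex kernel is an eigenspace of $*$. A decomposable vector in such an eigenspace has corank $j$. Therefore $r\geq 1$.

For $0\leq i\leq\min(k,b)$, let
$$\rho_i=(w_1+z_1)\wedge\dots\wedge(w_i+z_i),$$
and let $Q_i$ be the orthogonal of $w_1,z_1,\ldots,w_i,z_i$ in $P\oplus N$.

\begin{lemma}\label{lemma:doubling}
For $0\leq i\leq\min(j-1,b)$, we have $\nu_i\geq 2\nu_{i+1}$.
\end{lemma}

\begin{proof}
Since $i+j\leq n-1$, there are $j-i-1$ orthonormal vectors in $Q_i$. Let $y$ be their exterior product, and let $u=\rho_i\wedge e\wedge y$. Then $u$ has corank $i+1$, while $u+\overline u=\rho_i\wedge(e+\overline e)\wedge y$ has corank $i$. The class $\sigma=\gamma(u)$ is a holomorphic $2$-form, and for $\nu=\nu_{i+1}$ we have
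$$\gamma(u+\overline u)^{2\nu}=\binom{2\nu}{\nu}\sigma^\nu\,\overline\sigma^\nu.$$
This class is nonzero, because $\sigma^\nu$ is a nonzero holomorphic form.
\end{proof}

In both cases $j-2\leq b$, so we obtain
\begin{equation}\label{equation:chain}
d\geq\nu_0\geq 2\nu_1\geq 2^{j-1}r.
\end{equation}

\subsubsection{}
Write $\rho=\rho_{j-2}$ and $Q=Q_{j-2}$, so that $\dim Q=n-2j+2$. For $v\in Q_\C$, consider the holomorphic $2$-form
$$\sigma_v=\gamma(\rho\wedge e\wedge v).$$
If $q(v,v)\neq 0$, then $\sigma_v^r\neq 0$ and $\sigma_v^{r+1}=0$.

\begin{lemma}\label{lemma:kernel}
In case (B), the holomorphic forms $\sigma_v^r$, for $v\in Q\setminus\{0\}$, are nonzero constant multiples of one another.
\end{lemma}

\begin{proof}
Here $\rho=\rho_b$ and $Q$ is positive definite. Let $\theta=\gamma(\rho\wedge[\Pi])$. We first check three properties of this class.

The class $\theta$ is nef. Indeed, the element $x=\sum_{i\leq b}z_i\wedge w_i$ of $\fl$ exchanges $w_i$ and $z_i$, and
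$$\theta=\lim_{t\to+\infty}(\cosh t)^{-b}\,e^{tx}\theta_0.$$
We may thus apply Lemma \ref{lemma:cone} and Proposition \ref{proposition:nef}. Next, $\theta^{2r}\neq0$, because $\rho\wedge[\Pi]$ has corank $j-2$. As $\theta$ is nef, this gives $\int_X\theta^{2r}\omega^{d-2r}>0$. Finally, the derivation $\overline e\wedge v\in\fs_\C$ sends $\sigma_v$ to a nonzero multiple of $\theta$. Applying it to the relation $\sigma_v^{r+1}=0$, we find
\begin{equation}\label{equation:orthogonal}
\theta\,\sigma_v^r=0\quad\text{in }H^*(X,\C).
\end{equation}

Let $v,v'\in Q\setminus\{0\}$. We claim that $\sigma_v$ and $\sigma_{v'}$ have the same kernel at every point where both have rank $2r$. Suppose not, so that in particular $2r<d$. On a neighborhood of the closure of some small open set $U$, there is then a smooth frame $t_1,\ldots,t_d$ of the holomorphic tangent bundle such that
$$t_1,\ldots,t_{d-2r}\in\ker\sigma_v,\qquad t_{d-2r+1}\in\ker\sigma_{v'}.$$

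Fix a K\"ahler form in the class $\omega$, and denote it again by $\omega$. For $0<\epsilon\leq1$, Yau's theorem \cite{Yau78} provides a K\"ahler form $\omega_\epsilon$ in the class $\theta+\epsilon\omega$ such that $\omega_\epsilon^d=c_\epsilon\,\omega^d$ for a constant $c_\epsilon$. By integration, $c_\epsilon\geq c\,\epsilon^{d-2r}$ for some $c>0$ independent of $\epsilon$. Moreover $\int_X\omega_\epsilon\wedge\omega^{d-1}=O(1)$, and \eqref{equation:orthogonal} gives
$$\int_X\omega_\epsilon\wedge\sigma_v^r\wedge\overline\sigma_v^{\,r}\wedge\omega^{d-2r-1}=O(\epsilon).$$
The integrand is nonnegative. On $U$, it is a constant multiple of $|\sigma_v^r|^2\omega^d$ times the trace of $\omega_\epsilon$ on $\ker\sigma_v$. The same holds for $v'$. Hence the function
$$\frac1\epsilon\sum_{i\leq d-2r+1}|t_i|^2_{\omega_\epsilon}+\sum_{i>d-2r+1}|t_i|^2_{\omega_\epsilon}$$
has integral $O(1)$ over $U$, and its infimum on $U$ is $O(1)$. Hadamard's inequality now gives $c_\epsilon=O(\epsilon^{d-2r+1})$. This contradiction proves the claim.

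On a dense open set, the forms $\sigma_v^r$ and $\sigma_{v'}^r$ are therefore decomposable with the same kernel. Their ratio is a meromorphic function, which is constant by Proposition \ref{proposition:no-functions}.
\end{proof}

\begin{proposition}\label{proposition:nondegenerate}
There exist a point $p\in X$, a subspace $E\subset T_pX$ of dimension $2r$ and a real form $Q'$ of $Q_\C$ such that $\sigma_v|_E$ is nondegenerate for all $v\in Q'\setminus\{0\}$.
\end{proposition}

\begin{proof}
Choose a nonisotropic vector $v_0\in Q$, and choose $p$ and $E$ so that $\sigma_{v_0}|_E$ is nondegenerate. In case (B), Lemma \ref{lemma:kernel} allows us to take $Q'=Q$.

In case (A), the Pfaffian $F(v)$ of $\sigma_v|_E$ is a nonzero homogeneous polynomial of degree $r$ on $Q_\C$. If $v$ is isotropic, then $\sigma_v^{\nu_j+1}=0$, so $F$ vanishes at $v$ to order at least $r-\nu_j$. By Lemma \ref{lemma:doubling} with $i=j-1$, we have $r-\nu_j\geq r/2$. The quadric $q(v,v)=0$ is irreducible since $\dim Q\geq3$. Hence $r$ is even and $F(v)$ is a constant multiple of $q(v,v)^{r/2}$. We take for $Q'$ a real form on which $q$ is positive definite.
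\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}(ii)]
We use the following theorem of Adams, Lax and Phillips \cite[Theorem 1]{ALP65}. Let $m$ be odd. A real vector space of complex square matrices of size $2^sm$, all of whose nonzero elements are invertible, has dimension at most $2s+2$. Together with Proposition \ref{proposition:nondegenerate}, this yields
$$2r\geq 2^{\lfloor(\dim Q-1)/2\rfloor}=2^{\lfloor(n+1)/2\rfloor-j}.$$
By \eqref{equation:chain}, we conclude that $d\geq 2^{j-1}r\geq 2^{\lfloor(n-3)/2\rfloor}$.
\end{proof}

\subsection{The case of equality}

We now prove Theorem \ref{theorem:main}(iii). Assume that $d=2^{\lfloor(n-3)/2\rfloor}$. Then $X$ is minimal by (ii), and all the inequalities in \eqref{equation:chain} are equalities. From $\nu_0=d$ we get $\omega_P^d\neq 0$. From $\nu_1=d/2$ we get a holomorphic $2$-form $\sigma$ on $X$ with $\sigma^{d/2}\neq0$.

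\subsubsection{}
The nef classes in $M$ form a convex cone. Its linear span contains $\theta_0$ and is stable under $\fl$, by Proposition \ref{proposition:nef} and Lemma \ref{lemma:cone}. Hence it contains $\omega_P$, which equals $\theta_0$ if $b=0$ and $\zeta^2\theta_0$ otherwise. The polynomial $\alpha\mapsto\int_X\alpha^d$ is thus not identically zero on this cone, and we may choose a nef class $\alpha\in M$ with $\int_X\alpha^d>0$.

Such a class contains a K\"ahler current \cite[Theorem 2.12]{DP04}. After regularizing this current and resolving its singularities, as in \cite[Section 3]{DP04}, we obtain a modification $\mu:\widetilde X\to X$ and a decomposition
$$\mu^*\alpha=[\beta]+[D].$$
Here $\beta$ is a K\"ahler form and $D$ is an effective divisor with simple normal crossing support. Since the K\"ahler cone is open, we may take $D$ to have rational coefficients.

By minimality, $\mu^*\alpha$ vanishes on a resolution of any irreducible proper analytic subset $Z$ of $\widetilde X$. This has two consequences. First, if $\dim Z>0$, then $Z$ lies in the support of $D$, since otherwise $\int_Z\mu^*\alpha\cdot\beta^{\dim Z-1}$ would be positive. Second, the restriction of $-D$ to each component of $D$ is ample. By Grauert's criterion \cite{Gra62}, there is a contraction
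$$\pi:\widetilde X\longrightarrow Y$$
of the connected components of $D$ to points of a normal compact complex space. All proper analytic subsets of $Y$ are finite.

\subsubsection{}
The form $\mu^*\sigma^{d/2}$ is holomorphic on $\widetilde X$ and vanishes only along $D$. Thus $Y$ has trivial canonical sheaf and canonical singularities. In particular its singularities are rational, so $R^1\pi_*\mathcal O_{\widetilde X}=0$.

Let us check that $Y$ is K\"ahler. Let $y\in\pi(D)$ and $D_y=\pi^{-1}(y)$. The class $\mu^*\alpha$ vanishes on each component of $D_y$. Since $H^2(\widetilde X)$ is pure and the restriction map is strict for the weight filtration, it vanishes in $H^2(D_y,\R)$. Let $\mathcal H=\mathcal O_{\widetilde X}/\R$ be the sheaf of pluriharmonic functions. The vanishing of $R^1\pi_*\mathcal O_{\widetilde X}$ shows that $(R^1\pi_*\mathcal H)_y$ injects into $H^2(D_y,\R)$. Consequently, the current $\beta+D$ has a potential $\varphi$ on a neighborhood of $D_y$.

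On a punctured neighborhood of $y$, the function $\varphi$ is a smooth potential of $\beta$, and it tends to $-\infty$ at $y$. Let $\varphi'$ be a smooth strictly plurisubharmonic function near $y$. Replacing $\varphi$ by a regularized maximum of $\varphi$ and $\varphi'-c$, for a large constant $c$ and for each $y$, we obtain a K\"ahler form on $Y$.

\subsubsection{}
By \cite[Theorem A]{BGL22}, a compact K\"ahler space with log terminal singularities and numerically trivial canonical class has a finite cover, \'etale in codimension one, that is a product of a torus, of irreducible Calabi--Yau varieties and of irreducible symplectic varieties. For $Y$ there is only one factor, because proper analytic subsets of $Y$ are finite.

On a variety of one of the last two kinds, the reflexive $2$-forms span a space of dimension at most one. But $H^{2,0}(X)$ contains $\gamma\big(e\wedge\w^{j-1}(P\oplus N)_\C\big)$, which has dimension at least three. So the cover is a torus. Its Galois closure over $Y$ is \'etale over this torus by purity of the branch locus, and is again a torus $A$. Thus $Y=A/\Gamma$ for a finite group $\Gamma$.

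A manifold $A'$ obtained from $A$ by smooth blow-ups maps holomorphically onto $X$. By Lemma \ref{lemma:restriction}, $H^2(A',\Q)$ carries $S$. It is the sum of $H^2(A,\Q)$ and of copies of $\Q(-1)$, so $A$ carries $S$.

We apply \ref{subsubsection:s} to $A$. The algebra $\fs$ acts nontrivially on $H^1(A,\C)$. As in \ref{subsubsection:weights}, the nontrivial constituents have $\lambda_1=1/2$, so they are spinor representations. Since $H^1(A,\C)$ has dimension $2d=2^{\lfloor(n-1)/2\rfloor}$, it is a single spinor representation. It follows that $\Hg(A)$ is reductive and that $\mathfrak r'$ acts by scalars. These vanish because $\int_A$ is invariant. Hence $\Lie\Hg(A)=\so(V)$, and $H^1(A,\Q)$ is a rational form of a spinor representation, with the Hodge structure induced by $h$. It embeds equivariantly into $C^+(V)$ over $\C$, hence over $\Q$, and is therefore a simple factor of the Kuga--Satake Hodge structure. This proves Theorem \ref{theorem:main}. \qed

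\section{Effective Tate twists that do not come from K\"ahler manifolds}

\subsection{Statement of the theorem}

Let $K=\Q(\sqrt{-1})$. If $H$ is a Hodge structure with an action of $K$, we denote by $H_+$ the subspace of $H_\C$ on which $K$ acts through its given embedding in $\C$.

Fix $j\geq 3$ and set $m=2j$. On $W=K^m$, consider the $K$-linear Hodge structures of type $\{(1,0),(0,1)\}$ such that
$$\dim W_+^{1,0}=m-2,\qquad\dim W_+^{0,1}=2.$$
They form one orbit under $GL_m(\C)$, and we choose a very general one. The real points of $\Hg(W)$ then contain all conjugates of the noncentral subgroup $h(U(1))$ of $GL_m(\C)$. Therefore $\Hg(W)$ contains $\mathrm{Res}_{K/\Q}SL_m$.

Let $L$ be the first cohomology group of an elliptic curve with complex multiplication by $K$, with the action chosen so that $L_+$ has type $(0,1)$. We set
$$V_j=\Big(\w^j_KW\otimes_KL^{\otimes_K(j-2)}\Big)(j-2).$$
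The space $\w^jW_+$ has types $(j,0)$, $(j-1,1)$ and $(j-2,2)$, so that $V_j$ has type $\{(2,0),(1,1),(0,2)\}$. It is simple, since $V_{j,\C}$ is the sum of two nonisomorphic conjugate irreducible representations of $\mathrm{Res}_{K/\Q}SL_m$. By the K\"unneth formula, $V_j(2-j)$ lies in the cohomology of degree $2j-2$ of a complex torus. It remains to prove the following.

\begin{theorem}\label{theorem:twist}
Let $X$ be a compact K\"ahler manifold. If a Tate twist of $V_j$ is a subquotient of $H^i(X,\Q)$, then $i\geq j$.
\end{theorem}

For example, $V_3$ has Hodge numbers $(8,24,8)$, and $V_3(-1)$ lies in the fourth cohomology group of a torus of dimension $7$. Yet $V_3$ is not a subquotient of the second cohomology group of any compact K\"ahler manifold.

\subsection{An inequality between degrees}

\begin{proposition}\label{proposition:growth}
In the situation of \ref{subsubsection:s}, let $x\in\fl$, and let $\omega$ be a K\"ahler class. Assume that $\omega$ is a sum of eigenvectors of $x$ whose eigenvalues lie in a real interval $[-\kappa,\kappa]$. Then every real eigenvalue $\lambda$ of $x$ on $H^i(X,\R)$ satisfies $|\lambda|\leq i\kappa/2$.
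\end{proposition}

\begin{proof}
Replacing $x$ by $-x$ if necessary, we may assume that $\lambda\leq0$. Since $e^{-tx}\omega=O(e^{\kappa t})$, there is a constant $c>0$ such that $ce^{\kappa t}\omega-e^{-tx}\omega$ is K\"ahler for all $t\geq 0$. By Lemma \ref{lemma:cone}, so is $ce^{\kappa t}e^{tx}\omega-\omega$. Fix a K\"ahler form $\beta$ in the class $\omega$. The class $e^{tx}\omega$ then contains a K\"ahler form
$$\beta_t\geq c^{-1}e^{-\kappa t}\beta.$$
The volume of $X$ for $\beta_t$ does not depend on $t$.

Let $\alpha\in H^i(X,\R)$ be an eigenvector with eigenvalue $\lambda$. A fixed $i$-form representing $\alpha$ has pointwise norm $O(e^{i\kappa t/2})$ with respect to $\beta_t$, so that $\|\alpha\|_{e^{tx}\omega}=O(e^{i\kappa t/2})$. On the other hand, \eqref{equation:norm} gives $\|\alpha\|_{e^{tx}\omega}=e^{|\lambda|t}\|\alpha\|_\omega$. The result follows by letting $t$ tend to infinity.
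\end{proof}

\subsection{Proof of Theorem \ref{theorem:twist}}

The adjoint group of $\Hg(V_j)$ is $S=\mathrm{Res}_{K/\Q}PGL_m$. Thus $X$ carries $S$, and $\fs$ is $\mathfrak{sl}_m(\C)$ regarded as a real Lie algebra. Choose a basis of $W_+$ whose first $m-2$ vectors span $W_+^{1,0}$ and whose last two span $W_+^{0,1}$. Let $\fa\subset\fs$ be the space of real diagonal matrices, and let $\tau\in\fa$ be the traceless part of $\mathrm{diag}(0,\ldots,0,1,1)$. Then $\delta_\fs=-2\sqrt{-1}\,\tau$, and $\fl$ contains $\fa\oplus\sqrt{-1}\,\fa$. Let
$$x=\mathrm{diag}(1,\ldots,1,-1,\ldots,-1)\in\fa,$$
with $j$ entries of each sign. It has the eigenvalue $j$ on $V_{j,\R}$, hence on $H^i(X,\R)$.

By Lemma \ref{lemma:cone}, there is a K\"ahler class killed by $\sqrt{-1}\,\fa$. In view of Proposition \ref{proposition:growth}, it is enough to show that the eigenvalues of $x$ on the $\sqrt{-1}\,\fa$-invariant part of $H^2(X,\C)$ lie in $[-2,2]$.

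An irreducible constituent of $H^2(X,\C)$ under $\fs$ has the form $A\otimes\overline B$, where $A$ and $B$ are irreducible complex linear representations of $\mathfrak{sl}_m(\C)$. If $A$ has highest weight $(\lambda_1,\ldots,\lambda_m)$, the difference between the largest and the smallest eigenvalue of $\tau$ on $A$ is
$$\ell(A)=(\lambda_1-\lambda_m)+(\lambda_2-\lambda_{m-1}).$$
Since $A\otimes\overline B$ occurs in an eigenspace of $\delta'$ on $H^2(X,\C)$, we have
$$\ell(A)+\ell(B)\leq 2.$$

The $\sqrt{-1}\,\fa$-invariant part of $A\otimes\overline B$ is the sum of the spaces $A_\chi\otimes\overline{B_\chi}$, where $\chi$ runs through the common weights of $A$ and $B$. On such a space, $x$ acts by $2\chi(x)$. If $A$ or $B$ is trivial, then $\chi=0$. Otherwise $\ell(A)=1$, which forces $A$ to be the standard representation or its dual, and then $\chi(x)=\pm1$. This proves Theorem \ref{theorem:twist}, and with it Theorem \ref{intro:twist}. \qed

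\end{document}
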